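\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\it Proof.}\hspace{2ex}}
\newcommand{\epf}{\hspace*{\fill}\rule{1ex}{1.4ex}\vspace{1em}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\title{{\bf Finite extensions of vertex operator algebras
and their braided tensor categories of modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be any strongly finitely generated vertex operator algebra and
let $\cC(V)$ be its braided tensor category of $C_1$-cofinite modules.
We prove that the extension $V_e$ attached to a commutative
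associative algebra with trivial twist in $\cC(V)$ is again strongly
finitely generated, and that its entire category $\cC(V_e)$ is the
category of local modules for that algebra. No rationality,
$C_2$-cofiniteness, rigidity, simplicity or positivity is assumed. The
main step is the proof that $C_1$-cofiniteness is transitive.
\end{abstract}

\section{Introduction}

Many vertex operator algebras are best understood as extensions $V_e$
of a smaller algebra $V$. One would then like to read off the
representation theory of $V_e$ from that of $V$.

Following a proposal in \cite{KO}, Huang, Kirillov and Lepowsky
\cite{HKL} did this when the $V$-modules form a vertex tensor category
$\cC$. They identified the extensions of $V$ with the commutative
associative algebras with trivial twist in $\cC$, and the
$V_e$-modules with the category $\Rep^0V_e$ of local modules. In the
final form of their result \cite[Theorem 3.6]{HKL}, a simple extension
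is a vertex operator algebra of the same kind as $V$, and its own
tensor category is $\Rep^0V_e$. There $\cC$ is finite, semisimple and
rigid, and the conformal weights satisfy a positivity condition.

This theory has since been extended considerably. The tensor structure
of $\Rep^0V_e$ was described vertex-algebraically in \cite{CKM},
direct limits were allowed in \cite{CMY1}, and the positivity
condition on the modules of a strongly rational $V$ was removed in
\cite{CMSY}. Huang \cite{H2} proved that the $C_1$-cofinite modules of
any vertex operator algebra $V$ form a vertex tensor category
$\cC(V)$, and McRae and Negron \cite{MN} extended this structure to
unions of such modules. In this generality, however, $\Rep^0V_e$ has
been identified only with the category of those $V_e$-modules which
already lie in the given category of $V$-modules. It could a priori be
much smaller than the tensor category $\cC(V_e)$ that one wants to
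study. For infinite extensions such a loss does occur (Remark
\ref{sharp}).

In the present paper we show that nothing is lost when $V_e$ is an
algebra in $\cC(V)$. For every strongly finitely generated $V$ and
every such $V_e$, we prove that
\[
\cC(V_e)\cong\Rep^0V_e .
\]
This gives the final form of the correspondence of \cite{HKL} for all
strongly finitely generated vertex operator algebras (Theorem
\ref{main}). Neither algebra needs to be simple, self-contragredient or
nonnegatively graded, and $V$ need not be a direct summand of $V_e$.

The passage between extensions and algebras is that of \cite{HKL}.
What is new is Theorem \ref{trans}: if $V_e$ is $C_1$-cofinite over
$V$ and $M$ is $C_1$-cofinite over $V_e$, then $M$ is $C_1$-cofinite
over $V$. The analogue for commutative rings is trivial, but one
cannot reduce to it by passing to associated graded algebras. For
example, the rank one Heisenberg algebra is $C_1$-cofinite over its
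even part (see \cite{CKL}), whereas $\mathbb{C}[x,x',x'',\dots]$ is
not finite over its even part. Miyamoto's theorem on fusion products
\cite{Mi} does not apply either, since $M$ is not known to contain any
nonzero $C_1$-cofinite $V$-submodule. The closest earlier results that
we know concern fixed points $V=V_e^G$ of finite groups. Riesen
\cite{R}, for simple $V_e$, and Gu and Sun \cite{GS}, for $V_e$
$C_1$-cofinite over $V$, proved that $C_2$-cofiniteness descends from
$V_e$ to $V$ when $V_e$ is of CFT type.

Our proof runs as follows. If $M$ were not $C_1$-cofinite over $V$, it
would carry a functional of Whittaker type for $V$. We rescale this
functional by a large parameter $\lambda$. Inserting a field of $V_e$
into its correlation functions may enlarge them by a factor exponential
in $\lambda$. But once on the order of $\lambda/\log\lambda$ fields of
$V_e$ have been placed around the unit circle, one more insertion
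costs only a fixed power of $\lambda$, because it can be moved to the
nearest field and multiplied into it. This contradicts the
cofiniteness of $M$ over $V_e$. The residue calculus that we use is a
quantitative form of that of \cite{H1}, and our filtrations are
modelled on Li's \cite{Li}. A fixed number of auxiliary insertions is
used, in a different way, in \cite{R}.

Section 2 reviews the known results that we need. Section 3 constructs
the Whittaker functionals and Section 4 contains the estimates. The
main theorems are proved in Section 5. The Appendix recalls a theorem
of Li.

\section{Review of tensor categories and extensions}

We use the notion of vertex operator algebra over $\mathbb{C}$ from
\cite{FHL}. Thus $V=\coprod_{n\in\mathbb{Z}}V_{(n)}$, where the
$V_{(n)}$ are finite dimensional and vanish for $n$ sufficiently
negative. An {\em extension} of $V$ is a vertex operator algebra
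containing $V$ as a subalgebra with the same conformal element. A {\em
module} is a grading-restricted generalized module, so $L(0)$ need not
act semisimply. For homogeneous $v$ we write
\[
Y(v,x)=\sum_{t\in\mathbb{Z}}v_tx^{-t-1}
=\sum_{j\in\mathbb{Z}}v[j]x^{j-\wt v},
\]
so that $v[j]=v_{\wt v-1-j}$ raises weights by $j$.

The algebra $V$ is {\em strongly finitely generated} if there are
homogeneous $u^1,\dots,u^r\in V$ such that the vectors
$u^{i_1}_{-n_1}\cdots u^{i_t}_{-n_t}\one$, with $t\ge0$ and all
$n_k\ge1$, span $V$. For a $V$-module $W$, let $C_1^V(W)$ be the span
of the $v_{-1}w$ with $\wt v>0$ and $w\in W$. Let $\cC(V)$ be the
category of {\em $C_1$-cofinite} modules, that is, those with
$\dim W/C_1^V(W)<\infty$. We call an extension $V_e$ {\em finite} if
it lies in $\cC(V)$ as a $V$-module.

\begin{thm}[\cite{H2}]
For every vertex operator algebra $V$, the category $\cC(V)$ is a
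vertex tensor category. In particular, it is a braided tensor category
with tensor product $\boxtimes$, unit $V$ and twist
$\theta=e^{2\pi iL(0)}$.
\end{thm}

Tensor categories are not assumed here to be abelian or rigid. As in
\cite{HKL}, a {\em $\cC(V)$-algebra} is an object $V_e$ with an
associative and commutative multiplication
$\mu:V_e\boxtimes V_e\to V_e$ and an injective unit $V\to V_e$. Its
left modules in $\cC(V)$ form a category $\Rep V_e$. Those whose
action map is unchanged by composition with the double braiding form
the full subcategory $\Rep^0V_e$.

The next statement consists of Theorem 3.2, Remark 3.3 and Theorem 3.4
of \cite{HKL}, whose proofs use only the vertex tensor category
structure. For this generality see also the Appendix of \cite{HKL},
\cite{CKM} and \cite[Section 1.2]{MN}.

\begin{thm}[\cite{HKL}]\label{hkl}
Finite extensions $V_e$ of $V$ are the same as $\cC(V)$-algebras with
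$\theta_{V_e}=1$. The category $\Rep^0V_e$ is isomorphic to the
category of $V_e$-modules that lie in $\cC(V)$ as $V$-modules.
\end{thm}

By a {\em graded module} we mean a module $W=\coprod_{d\ge0}W(d)$ with
$\dim W(d)<\infty$ and $v[j]W(d)\subset W(d+j)$. We write $\deg w=d$
for $w\in W(d)$. Any module is a direct sum of graded modules, one for
each class of weights modulo $\mathbb{Z}$. For a $C_1$-cofinite module
this sum is finite.

Finally, we recall the rationality properties of vertex operators
\cite{FHL}. Let $M$ be a graded module for a vertex operator algebra
$A$, and let $\phi$ be a linear functional on $M$ vanishing on $M(d)$
for $d\ne N$. For a tensor $\xi=m\otimes a^1\otimes\cdots\otimes a^n$
of homogeneous vectors, the series
\[
\Phi(\xi)=\phi(Y(a^1,z_1)\cdots Y(a^n,z_n)m)
\]
is an expansion of a rational function, which we denote in the same
way. This function has poles only at $z_i=0$ and $z_i=z_j$, and it is
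homogeneous of degree $N-\deg m-\sum_i\wt a^i$. Put $z_0=0$. A
superscript $(i)$ will indicate that an operator acts at position $i$
of $\xi$, the factor $m$ being at position $0$. If one more field
$Y(v,x)$ is inserted, the resulting rational function of $x$ has the
expansion
\begin{equation}\label{ope}
\sum_t\Phi(v_t^{(i)}\xi)(x-z_i)^{-t-1}
\end{equation}
at $x=z_i$, for $0\le i\le n$. At $x=\infty$ it has the expansion
\begin{equation}\label{infty}
\sum_j\phi(v[j]Y(a^1,z_1)\cdots Y(a^n,z_n)m)x^{j-\wt v}.
\end{equation}

\section{Filtrations and Whittaker functionals}

From now on $V$ is strongly generated by homogeneous vectors
$u^1,\dots,u^r$ of weights $h_1,\dots,h_r\in\mathbb{Z}$. Fix a
positive integer $H$ divisible by all the positive $h_i$. Let $W$ be a
graded $V$-module.

A {\em word} is a formal product $v^1[j_1]\cdots v^t[j_t]$, with
$t\ge0$ and the $v^k\in V$ homogeneous. Its {\em degree} is
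$\sum j_k$ and its {\em field weight} is $\sum\wt v^k$. We shall use
three facts. The first two are the commutator and iterate formulas,
and the third is recalled in the Appendix.

\begin{enumerate}
\item[(F1)] The commutator $[v[j],v'[j']]$ is a linear combination of
modes $v''[j+j']$ with $\wt v''<\wt v+\wt v'$.

\item[(F2)] For $k\ge0$, the mode $(u_{-1-k}v)[j]$ is a locally finite
sum, over $j_1+j_2=j$, of multiples of the normally ordered products of
$u[j_1]$ and $v[j_2]$. For $k=0$ all the coefficients are $1$.

\item[(F3)] For each $d$ there is a number $p(d)$ such that a word of
degree $J$ and field weight $h$ with $J-h\ge p(d)$ takes no nonzero
value in $W(d)$.
\end{enumerate}

Let $\sigma\in\{0,1,\dots,H\}$ and $s=\sigma/H$. The {\em level} of a
word of degree $J$ and field weight $h$ is $J-sh$. For
$p\in\frac1H\mathbb{Z}$, let $F^p_\sigma W$ be the sum of the images
of the words of level at least $p$. Thus $F^p_\sigma W=W$ for $p\le0$.
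Set
\[
Q_\sigma(W)=W/F_\sigma^{1/H}W,\qquad
K_\sigma(W)=\sum_{v\in V_{(H)}}\sum_{j\ge\sigma}v[j]W .
\]
It will be essential in Section 4 that $K_\sigma(W)$ involves fields
of a single weight. Since $v_{-1-k}=(L(-1)^kv)_{-1}/k!$, we have
$K_H(W)\subset C_1^V(W)$.

\begin{lem}\label{gens}
We have $F_\sigma^{1/H}W=\sum_i\sum_{j>sh_i}u^i[j]W$.
\end{lem}

\pf The right side is contained in the left. Conversely, apply a word
of positive level to a homogeneous vector $w$. By (F2) we may replace
it by words in the modes of the $u^i$, of the same degree and no larger
field weight. Each of these has a factor of positive level, which we
move to the left end. By (F1), the error consists of words of the same
degree and smaller field weight, hence again of positive level, applied
to $w$. Repeating this makes the field weights in the error
arbitrarily negative. The error then vanishes by (F3). \epf

\begin{lem}\label{oneweight}
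Let $1\le\sigma\le H$. Assume that either
\begin{enumerate}
\item[{\rm(a)}] $\dim Q_{\sigma-1}(W)<\infty$, or
\item[{\rm(b)}] $\sigma=H$ and $W$ is $C_1$-cofinite.
\end{enumerate}
Then $\dim W/K_\sigma(W)<\infty$. Moreover, $W$ is spanned by products
of the modes $u^i[j]$, $j\ge sh_i$, applied to finitely many vectors.
\end{lem}

\pf Write $F^p=F_\sigma^pW$. Suppose that a word of degree $J$, field
weight $h$ and level at least $p$ takes a nonzero value in $W(d)$.
Then $J\le d$, and so
\[
J-h\ge J(1-1/s)+p/s\ge(p-d)/s .
\]
By (F3), the filtration is therefore finite on each $W(d)$.

A mode of level $\ell$ induces an operator of degree $\ell$ on
$\gr W=\coprod_{p\ge0}F^p/F^{p+1/H}$. These operators commute, by (F1)
and since $s\ge1/H$. They generate $\gr W$ from its degree zero part
$Q_\sigma(W)$. Those of negative level annihilate $Q_\sigma(W)$, and
hence they vanish.

Let $\bar v(x)=\sum_{j\ge s\wt v}\overline{v[j]}x^j$ be the generating
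series of the induced operators. By (F2),
\begin{equation}\label{symbols}
\overline{u_{-1}v}(x)=\bar u(x)\bar v(x),\qquad
\overline{u_{-1-k}v}(x)=0\quad(k\ge1).
\end{equation}
Let $P$ be the polynomial ring in variables $X_{i,j}$, $j\ge sh_i$,
acting on $\gr W$ by $\overline{u^i[j]}$. Put
$X_i(x)=\sum_jX_{i,j}x^j$. By (\ref{symbols}), every induced operator
comes from $P$.

The quotient of $Q_\sigma(W)$ by the images of the modes of level zero
and positive degree is finite dimensional. In case (b) this is clear.
In case (a) it follows from Lemma \ref{gens} for $\sigma-1$. Indeed,
let $jH>(\sigma-1)h_i$. If $h_i>0$, then $jH/h_i$ is an integer, so
$j\ge sh_i>0$. If $h_i\le0$, then $j>sh_i$. Induction on the degree in
$Q_\sigma(W)$ now shows that $\gr W$ is a finitely generated
$P$-module. This proves the last assertion of the lemma.

Let $I\subset P$ be the ideal generated by the annihilator of $\gr W$,
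the $X_{i,j}$ with $j\ge H$, and the coefficients of $X_i(x)^{H/h_i}$
for $h_i>0$. For $j\ge H$, the mode $u^i[j]$ is a nonzero multiple of
$(L(-1)^{H-h_i}u^i)[j]$. For $h_i>0$, the vector
$(u^i_{-1})^{H/h_i}\one$ has weight $H$. Hence
$I\gr W\subset\gr K_\sigma(W)$.

The algebra $P/I$ is finitely generated. Over it, each $X_i(x)$ is a
Laurent polynomial satisfying a nonzero polynomial equation with
complex coefficients. For $h_i>0$ this holds by the definition of $I$.
For $h_i\le0$ it follows from (\ref{symbols}), because the vectors
$(u^i_{-1})^k\one$ eventually vanish if $h_i<0$ and are linearly
dependent if $h_i=0$. At each complex point of $P/I$, every $X_i(x)$
is therefore one of finitely many constants. So $P/I$ has finitely
many points and is finite dimensional. It follows that
\[
\dim W/K_\sigma(W)=\dim\gr W/\gr K_\sigma(W)<\infty .
\]
\epf

\begin{lem}\label{whit}
Let $1\le\sigma\le H$. Suppose that $W/K_\sigma(W)$ is finite
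dimensional and that $Q_\sigma(W)$ is not. Then there are nonzero
linear functionals $\phi$ on $W$ and $\chi$ on $V_{(H)}$ such that
\begin{equation}\label{whittaker}
\phi(v[\sigma]w)=\chi(v)\phi(w),\qquad\phi(v[j]w)=0\quad(j>\sigma)
\end{equation}
for all $v\in V_{(H)}$ and $w\in W$.
\end{lem}

\pf By (F1), the operators $v[\sigma]$, $v\in V_{(H)}$, make
$Q_\sigma(W)$ a module for the symmetric algebra of $V_{(H)}$. This
module is finitely generated, by induction on the degree. Since it is
infinite dimensional, its support contains a point $\chi\ne0$. Take
for $\phi$ a nonzero functional on its fiber at $\chi$. \epf

We shall also need two consequences of cofiniteness over an extension.

\begin{lem}\label{start}
Let $A$ be a finite extension of $V$, and let $M$ be a graded
$A$-module which is $C_1$-cofinite over $A$.
\begin{enumerate}
\item[{\rm(a)}] For every $p\ge1$, the span $D_p$ of the vectors
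$a_{-1}m$ with $a\in A$, $\wt a\ge p$ and $m\in M$ has finite
codimension in $M$.
\item[{\rm(b)}] For $M$ viewed as a $V$-module, $\dim Q_0(M)<\infty$.
\end{enumerate}
\end{lem}

\pf (a) The case $p=1$ is the hypothesis. The identity
\[
a_{-1}b_{-1}m=(a_{-1}b)_{-1}m-\sum_{k\ge1}a_{-1-k}b_{k-1}m
-\sum_{k\ge0}b_{-2-k}a_km
\]
shows that $a_{-1}D_p\subset D_{p+1}$ when $\wt a\ge p$. Thus
$D_p/D_{p+1}$ is a quotient of $A_{(p)}\otimes(M/D_p)$, and the result
follows by induction.

(b) Choose $d$ such that $A_{(k)}\subset C_1^V(A)$ and
$M(k)\subset C_1^A(M)$ for $k>d$. Let $A^\circ$ and $M^\circ$ be the
sums of the $A_{(k)}$ and of the $M(k)$ with $k\le d$. Then $M^\circ$
generates $M$ over $A$, so the vectors $a_tm$ with $a\in A$ and
$m\in M^\circ$ span $M$ \cite[Proposition 4.5.6]{LL}.

Let $\phi$ be a functional on the degree $N$ part of $Q_0(M)$, and put
$\psi(a,m)=\phi(Y(a,1)m)$. Let $v\in V_{(h)}$ with $h>0$. Then
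(\ref{infty}) is $O(x^{-h})$. Multiplying by $x^{h-1}/(x-1)$ and
summing the residues gives
\[
\psi(v_{-1}a,m)=-\sum_{t\ge0}\binom{h-1}{t+1}\psi(v_ta,m)
+\sum_{t\ge h-1}\psi(a,v_tm).
\]
The $v_t$ with $t\ge h-1$ preserve $M^\circ$. By induction on the
weight, each value of $\psi$ on $A\otimes M^\circ$ is thus a linear
combination of its values on $A^\circ\otimes M^\circ$, with
coefficients independent of $\phi$ and $N$. We also have
\[
\psi(L(-1)a,m)=(N-\wt a-\deg m)\psi(a,m).
\]
So there is a fixed endomorphism $T$ of the finite-dimensional space
$A^\circ\otimes M^\circ$ such that $\psi\circ T=N\psi$ on this space.
If $N$ is not an eigenvalue of $T$, then $\psi$ vanishes on
$A\otimes M^\circ$, and hence $\phi=0$. \epf

\section{Correlation functions with many insertions}

This section is devoted to the following result.

\begin{prop}\label{key}
Let $A$ be a finite extension of $V$, and let $M$ be a graded
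$A$-module which is $C_1$-cofinite over $A$. Let $1\le\sigma<H$, and
assume that $\dim M/K_\sigma(M)<\infty$. If a nonzero functional
$\phi$ on $M$ satisfies {\rm(\ref{whittaker})}, then $\chi=0$.
\end{prop}

We fix these data and put $s=\sigma/H<1$ and $\tau=H-\sigma$. By Lemma
\ref{oneweight}(b) and the hypothesis, there is $d_0\ge0$ such that
\begin{equation}\label{threshold}
A_{(d)}\subset K_H(A),\qquad M(d)\subset K_\sigma(M)\qquad(d>d_0).
\end{equation}
Fix homogeneous bases of $A$ and $M$, the first containing $\one$. The
{\em height} of a basis vector $a\in A$ is the least integer
$\ell\ge0$ with $\wt a\le d_0+\ell H$. The height of a basis vector
$m\in M$ is the least integer $\ell\ge0$ with
$\deg m\le d_0+\ell\sigma$. There are finitely many basis vectors of
each height. A {\em state} is a tensor
$\xi=m\otimes a^1\otimes\cdots\otimes a^n$ of basis vectors, and its
height is the sum of the heights of its factors.

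A {\em configuration} is a tuple $z=(z_1,\dots,z_n)$, $n\ge1$, of
distinct points of the annulus $\frac12\le|x|\le2$. As before,
$z_0=0$. Let $\phi_N$ agree with $\phi$ on $M(N)$ and vanish in the
other degrees; in particular $\phi_N=0$ for $N<0$. For a real parameter
$\lambda\ge2$, define the rational functions
\[
\Psi_N(\xi;z)=\lambda^{(N-\deg m)/s-\sum_i\wt a^i}\,
\phi_N(Y(a^1,z_1)\cdots Y(a^n,z_n)m),
\]
and extend them linearly in $\xi$. We often omit $z$. Put
\[
\|\xi\|_z=\max_{N\le\lambda^2}|\Psi_N(\xi;z)|,\qquad
\cN_E(z)=\max\{\|\xi\|_z:\xi\mbox{ a state of height}\le E\}.
\]
By (\ref{whittaker}), (\ref{threshold}) and induction on the degree,
$\phi$ is nonzero on some basis vector of height $0$. Taking all
$a^i=\one$, we see that $\cN_0(z)>0$ when $\lambda^2\ge d_0$.

Let $v\in V_{(H)}$. Let $g$ be a rational function whose finite poles
are among $z_0,\dots,z_n$, with $g=\gamma x^{\tau-1}+O(x^{\tau-2})$ at
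infinity. Write $\sum_tg_{i,t}(x-z_i)^t$ for its expansion at $z_i$.
By (\ref{whittaker}), we have
$\phi_N\circ v[\sigma]=\chi(v)\phi_{N-\sigma}$ and $\phi_N\circ v[j]=0$
for $j>\sigma$. So (\ref{ope}), (\ref{infty}) and the residue theorem
give
\begin{align}
\gamma\chi(v)\Psi_{N-\sigma}(\xi)
&=\sum_tg_{0,t}\,\lambda^{(\tau-1-t)/s}\,\Psi_N(v_t^{(0)}\xi)\nonumber\\
&\quad+\sum_{i=1}^n\sum_tg_{i,t}\,\lambda^{-1-t}\,\Psi_N(v_t^{(i)}\xi).
\label{ward}
\end{align}

We measure the crowding of a configuration by
\[
\eta(z)=\max_i\sum_{j\ne i}\frac1{\lambda|z_i-z_j|},\qquad
\nu(z)=\max_{i\ne j}\frac1{\lambda|z_i-z_j|},
\]
where $0\le i,j\le n$. Note that $1/(2\lambda)\le\nu(z)\le\eta(z)$.

\begin{lem}\label{reduce}
There are positive constants $\eta_0$ and $\nu_E$, $B_E$ for $E\ge1$,
all independent of $n$, $z$ and $\lambda$, such that
\[
\cN_E(z)\le B_E\,\cN_0(z)
\]
whenever $\eta(z)\le\eta_0$ and $\nu(z)\le\nu_E$. The constant
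$\eta_0$ does not depend on $E$.
\end{lem}

\pf We may assume that $\nu(z)\le1$. Let $\xi$ be a state whose
factors have heights $\ell_0,\dots,\ell_n$, and suppose that
$\ell=\ell_i\ge1$.

First let $i\ge1$. By (\ref{threshold}), $a^i$ is a linear
combination, chosen once and for all, of vectors $v_{-1-k}a'$. Here
$v\in V_{(H)}$, $k\ge0$, and $a'$ is a basis vector of weight
$\wt a^i-H-k$, hence of height at most $\ell-1$. Let $\xi'$ be $\xi$
with $a'$ in place of $a^i$. Apply (\ref{ward}) to $\xi'$ with
$g=x^\tau(x-z_i)^{-1-k}$, and solve for $\Psi_N(v_{-1-k}^{(i)}\xi')$,
whose coefficient is $z_i^\tau\lambda^k$. After division by this
coefficient, the other terms are as follows.
\begin{itemize}
\item The left side is a bounded multiple of $\Psi_{N-\sigma}(\xi')$.
\item At position $i$ we have $t\ge-k$. The coefficient is
$O(1/\lambda)$, and $\wt v_ta'<\wt a^i$.
\item At a position $j\ne0,i$ we have $t\ge0$. The coefficient is
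$O((\lambda|z_i-z_j|)^{-1-k-t})$, and the weight at position $j$ rises
by less than $H$.
\item At position $0$ we have $t\ge\tau$. The coefficient is
$O(1/\lambda)$, and the degree rises by less than $\sigma$.
\end{itemize}

Now let $i=0$. Then $m$ is a linear combination of vectors $v[k]m'$
with $v\in V_{(H)}$, $k\ge\sigma$ and $m'$ of height at most $\ell-1$.
We use $g=x^{H-1-k}$. The term for which we solve has the coefficient
$\lambda^{(k-\sigma)/s}\ge1$, and it is the only term at position $0$.
At the other positions $t\ge0$, and the coefficients are
$O(1/\lambda)$.

In both cases, the number of nonzero terms at a position $j$ and the
implied constants are bounded in terms of $\ell$ and $\ell_j$. We
obtain
\begin{equation}\label{step}
\|\xi\|_z\le c_\ell\max\|\xi'\|_z+\frac{c_\ell}{\lambda}\max\|\xi''\|_z
+\sum_{j\ne i}\frac{c_{\ell,\ell_j}}{\lambda|z_i-z_j|}\max\|\xi^j\|_z .
\end{equation}
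Here $\xi'$ and $\xi''$ range over the states differing from $\xi$
only at position $i$, with height there at most $\ell-1$ and $\ell$,
respectively. The states $\xi^j$ differ from $\xi$ only at positions
$i$ and $j$, with heights there at most $\ell-1$ and $\ell_j+1$. None
of these states has larger height than $\xi$. The constants depend
only on their subscripts, and we may assume that
$c_\ell\ge\max(1,c_{\ell,0})$.

Put $\beta_0=1$, $\beta_\ell=4c_\ell\beta_{\ell-1}$ and
$\eta_0=1/\beta_1$. Among the states of height at most $E$, choose
$\xi$ maximizing $\|\xi\|_z/\prod_j\beta_{\ell_j}$. We may assume that
the maximum is positive. Suppose that some $\ell=\ell_i$ is positive.
Divide (\ref{step}) by $\|\xi\|_z$, and separate the positions with
$\ell_j=0$ from the at most $E$ others. By maximality,
\[
1\le c_\ell\frac{\beta_{\ell-1}}{\beta_\ell}\bigl(1+\beta_1\eta(z)\bigr)
+c'_E\,\nu(z)\le\frac12+c'_E\,\nu(z),
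\]
where $c'_E\ge1$ depends only on $E$. This is impossible if
$\nu(z)\le\nu_E=1/(4c'_E)$. Hence $\xi$ has height $0$, and we can
take $B_E=\beta_E^E$. \epf

We now choose the configuration. Put
\[
R=\max(2/\eta_0,1/\nu_1),\qquad\epsilon=\eta_0/6,\qquad
n=\lfloor\epsilon\lambda/\log\lambda\rfloor .
\]
For the rest of this section, $\lambda$ is large and
$z=(z_1,\dots,z_n)$ consists of the $n$-th roots of unity. Let
$\Omega$ be the set of points $\zeta$ of the annulus with
$|\zeta-z_j|\ge R/\lambda$ for $1\le j\le n$.

Two roots of unity which are $d\le n/2$ steps apart have distance at
least $4d/n$. So the reciprocal distances from one of them to the
others have sum at most $\frac n2(1+\log n)$. If $z_i$ is a root of
unity nearest to $\zeta$, then $|\zeta-z_j|\ge\frac12|z_i-z_j|$ for
all $j\ge1$. For large $\lambda$ and all $\zeta\in\Omega$ we therefore
have
\begin{equation}\label{crowding}
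\eta(z,\zeta)\le\frac1R+\frac{3n\log n}{\lambda}\le\eta_0,\qquad
\nu(z,\zeta)\le\frac1R\le\nu_1 .
\end{equation}
Likewise $\eta(z)\le\eta_0$, and $\nu(z)\le n/\lambda$ tends to $0$.
Thus for each fixed $E$ and all large $\lambda$,
\begin{equation}\label{light}
\cN_E(z)\le B_E\,\cN_0(z).
\end{equation}

The next lemma uses the multiplication of $A$.

\begin{lem}\label{insert}
There is a constant $b$ with the following property. For each $E$, if
$\lambda$ is large enough, then
\[
\cN_E(z,\zeta)\le\lambda^b\,\cN_0(z)\qquad
\mbox{for all }\zeta\mbox{ with }|\zeta|=1-1/n .
\]
\end{lem}

\pf Let $f(\zeta)$ be the vector whose entries are the
$\Psi_N(\xi\otimes a;z,\zeta)$, for $0\le N\le\lambda^2$ and all
states $\xi\otimes a$ of height $0$. Its maximum norm is
$|f(\zeta)|=\cN_0(z,\zeta)$. The $L(-1)$-derivative property reads
\[
\frac{\partial}{\partial\zeta}\Psi_N(\xi\otimes a;z,\zeta)
=\lambda\Psi_N(\xi\otimes L(-1)a;z,\zeta).
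\]
The vector $L(-1)a$ is a combination of basis vectors of height at
most $1$. By (\ref{crowding}) and Lemma \ref{reduce}, there is a
constant $c$, independent of $\lambda$, such that
\begin{equation}\label{gronwall}
|f'(\zeta)|\le c\lambda|f(\zeta)|\qquad(\zeta\in\Omega).
\end{equation}
Thus $|f|$ grows by a factor of at most $e^{c\lambda l}$ along a
segment of length $l$ in $\Omega$.

Fix $j\ge1$ and put $\zeta=z_j+y/\lambda$. For large $\lambda$, the
function $f$ is holomorphic on $0<|y|\le2R$, and the region
$R\le|y|\le2R$ lies in $\Omega$. Let $\rho$ be the maximum of $|f|$ on
$|y|=R$. By (\ref{gronwall}), $|f|\le e^{cR}\rho$ on $|y|=2R$. Write
$f=\sum_lf_ly^l$. Cauchy's inequality gives
$|f_l|\le e^{cR}\rho(2R)^{-l}$. Choose $l_0$ with
$2^{1-l_0}e^{cR}\le\frac12$. The terms with $l\ge l_0$ then contribute
at most $\rho/2$ on $|y|=R$, and so
\[
\rho\le2\sum_{l<l_0}R^l|f_l| .
\]
By (\ref{ope}) and our normalization, the entries of $f_l$ are exactly
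the numbers $\Psi_N(a_{-1-l}^{(j)}\xi;z)$. Since $a$ and $a^j$ have
height $0$, only finitely many of the vectors $a_{-1-l}a^j$ with
$l<l_0$ are nonzero, and they do not depend on $\lambda$. By
(\ref{light}), we get $\rho\le c'\cN_0(z)$ with $c'$ independent of
$\lambda$ and $j$.

Now let $|\zeta|=1-1/n$, and let $z_j$ be a nearest root of unity.
Then $R/\lambda<1/n\le|\zeta-z_j|\le5/n$. The segment from $\zeta$
towards $z_j$ stays in $\Omega$ until it meets the circle $|y|=R$.
Since $\lambda/n\le2\epsilon^{-1}\log\lambda$, we conclude that
\[
\cN_0(z,\zeta)\le e^{5c\lambda/n}\rho\le c'\lambda^{10c/\epsilon}\cN_0(z).
\]
For these $\zeta$ we have $\nu(z,\zeta)\le n/\lambda$. So Lemma
\ref{reduce} applies to $(z,\zeta)$ for any fixed $E$ once $\lambda$
is large, and we can take $b=10c/\epsilon+1$. \epf

\noindent{\it Proof of Proposition \ref{key}.}\hspace{2ex}Fix
$v\in V_{(H)}$. Since $s<1$, we can choose an integer $p\ge1$ with
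$p(1/s-1)\ge b+1$. By Lemma \ref{start}(a), we can then choose $k\ge1$
with $v[\sigma]^kM\subset D_p$. These choices do not depend on
$\lambda$, which we now let tend to infinity.

Choose a state $\xi=m\otimes a^1\otimes\cdots\otimes a^n$ of height
$0$ and $N\le\lambda^2$ with $|\Psi_N(\xi)|=\cN_0(z)>0$. By
homogeneity and (\ref{light}),
\[
\Bigl(N-\deg m-\sum_i\wt a^i\Bigr)\Psi_N(\xi)
=\lambda\sum_{i=1}^nz_i\Psi_N(L(-1)^{(i)}\xi)=O(n\lambda)\,\cN_0(z).
\]
Hence $N\le(n+1)d_0+O(n\lambda)=o(\lambda^2)$. In particular,
$N'=N+k\sigma$ is at most $\lambda^2$ for large $\lambda$. We shall
estimate $\Psi_{N'}(\tilde\xi)$ in two ways, where
\[
\tilde\xi=v[\sigma]^km\otimes a^1\otimes\cdots\otimes a^n .
\]

First, apply (\ref{ward}) $k$ times with $g=x^{\tau-1}$. At position
$0$ only $v_{\tau-1}=v[\sigma]$ occurs, with coefficient $1$. Each of
the other $n$ positions contributes $O(1/\lambda)\cN_k(z)$. By
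(\ref{light}),
\begin{equation}\label{lower}
\Psi_{N'}(\tilde\xi)=\chi(v)^k\Psi_N(\xi)+O(n/\lambda)\,\cN_0(z).
\end{equation}

Second, write $v[\sigma]^km$ as a finite sum of vectors $a_{-1}m'$,
with $a$ and $m'$ homogeneous and $\wt a\ge p$. We do this once and
for all for each of the finitely many basis vectors $m$ of height $0$.
Put $\xi'=m'\otimes a^1\otimes\cdots\otimes a^n$. By (\ref{ope}) at
$z_0=0$,
\[
\Psi_{N'}(a_{-1}^{(0)}\xi';z)=\frac{\lambda^{-(1/s-1)\wt a}}{2\pi\sqrt{-1}}
\oint_{|\zeta|=1-1/n}\Psi_{N'}(\xi'\otimes a;z,\zeta)\,\frac{d\zeta}{\zeta}.
\]
The states occurring in $\xi'\otimes a$ have height bounded
independently of $\lambda$. Lemma \ref{insert} and the choice of $p$
give
\begin{equation}\label{upper}
\Psi_{N'}(\tilde\xi)=O(1/\lambda)\,\cN_0(z).
\end{equation}

Comparing (\ref{lower}) and (\ref{upper}), we find that
$|\chi(v)|^k=O(n/\lambda)=O(1/\log\lambda)$. Therefore $\chi(v)=0$.
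\epf

\section{The main theorems}

\begin{thm}\label{trans}
Let $V$ be a strongly finitely generated vertex operator algebra and
let $V_e$ be a finite extension of $V$. Then a $V_e$-module is
$C_1$-cofinite over $V_e$ if and only if it is $C_1$-cofinite over
$V$.
\end{thm}

\pf Since $C_1^V(M)\subset C_1^{V_e}(M)$, cofiniteness over $V$
implies cofiniteness over $V_e$.

Conversely, let $M$ be $C_1$-cofinite over $V_e$. We may assume that
$M$ is graded. We show by induction that $Q_\sigma(M)$ is finite
dimensional for $0\le\sigma<H$. For $\sigma=0$ this is Lemma
\ref{start}(b). Let $1\le\sigma<H$, and suppose that
$Q_{\sigma-1}(M)$ is finite dimensional. By Lemma \ref{oneweight}(a),
so is $M/K_\sigma(M)$. If $Q_\sigma(M)$ were infinite dimensional,
Lemma \ref{whit} would contradict Proposition \ref{key}. This
completes the induction.

Lemma \ref{oneweight}(a) for $\sigma=H$ now shows that $K_H(M)$ has
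finite codimension. Since $K_H(M)\subset C_1^V(M)$, the theorem
follows. \epf

Combining this with Theorem \ref{hkl} gives the correspondence in its
final form.

\begin{thm}\label{main}
Let $V$ be a strongly finitely generated vertex operator algebra. Then
the following three notions are equivalent:
\begin{enumerate}
\item A strongly finitely generated extension $V_e\supset V$ such that
every object of the tensor category $\cC(V_e)$ restricts to an object
of $\cC(V)$.
\item A finite extension $V_e\supset V$.
\item A $\cC(V)$-algebra $V_e$ with $\theta_{V_e}=1$.
\end{enumerate}
For every such $V_e$, the category $\cC(V_e)$ of all $C_1$-cofinite
$V_e$-modules is isomorphic to $\Rep^0V_e$.
\end{thm}

\pf The second and third notions are equivalent by Theorem \ref{hkl}.
An extension of the first kind is finite, because $V_e$ is an object
of $\cC(V_e)$.

Let $V_e$ be finite. By Lemma \ref{oneweight}(b), it is spanned by
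products of the modes $u^i_{-k}$, $k\ge1$, applied to finitely many
homogeneous vectors. These vectors and the $u^i$ strongly generate
$V_e$. By Theorem \ref{trans}, $\cC(V_e)$ consists exactly of the
$V_e$-modules that lie in $\cC(V)$. So $V_e$ is of the first kind, and
Theorem \ref{hkl} identifies $\cC(V_e)$ with $\Rep^0V_e$. \epf

\begin{rema}
{\rm When $\cC(V)$ is abelian, Theorem 3.65 of \cite{CKM} says that
the braided tensor structure of $\Rep^0V_e$ is the vertex-algebraic
one. The isomorphism in Theorem \ref{main} is then an equivalence of
braided tensor categories.}
\end{rema}

The correspondence can now be iterated, and properties of $\cC(V)$
pass to $\cC(V_e)$, as they do in Theorem 3.5 of \cite{HKL}.

\begin{thm}\label{inherit}
Let $V$ and $V_e$ be as in Theorem \ref{trans}.
\begin{enumerate}
\item An extension of $V_e$ is finite over $V_e$ if and only if it is
finite over $V$. Thus the finite extensions of $V_e$ are exactly the
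$\cC(V)$-algebras with trivial twist that contain $V_e$ as a
subalgebra.
\item If $\cC(V)$ is closed under submodules, is closed under
contragredients, or consists of modules of finite length, then
$\cC(V_e)$ has the same property.
\item Suppose that every object of $\cC(V)$ is completely reducible.
If $\cC(V)$ has finitely many inequivalent irreducible objects, then
so does $\cC(V_e)$. If $\mu$ has a right inverse as a map of
$V_e$-bimodules, then every object of $\cC(V_e)$ is completely
reducible.
\end{enumerate}
\end{thm}

\pf The first two parts follow at once from Theorems \ref{trans} and
\ref{hkl}, since restriction to $V$ preserves submodules and
contragredients.

In the third part, $\cC(V)$ is semisimple and its objects have finite
length. By Theorem \ref{main}, an irreducible object $M$ of $\cC(V_e)$
contains an irreducible object $W$ of $\cC(V)$, and $M$ is a quotient
of $V_e\boxtimes W$ in $\Rep V_e$. Each $V_e\boxtimes W$ has finite
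length, which gives the first assertion. The modules $V_e\boxtimes W$
are projective in $\Rep V_e$. A bimodule right inverse of $\mu$ makes
every $M$ a direct summand of $V_e\boxtimes M$, and hence projective.
This gives the second assertion. \epf

\begin{rema}
{\rm Finite extensions need not split or come from finite groups. For
the singlet algebra $\mathcal{M}(p)$, the $C_1$-cofinite modules are
those of finite length \cite{CMY2}, so the rank one Heisenberg algebra
is a finite extension of $\mathcal{M}(p)$. Theorem \ref{trans} shows,
for any conformal embedding of a strongly finitely generated $V$ into
a Heisenberg algebra, that all Fock modules are $C_1$-cofinite over
$V$ as soon as the vacuum Fock module is.}
\end{rema}

\begin{rema}\label{sharp}
{\rm Theorem \ref{main} fails for algebras in the completion of
$\cC(V)$ considered in \cite{CMY1} and \cite{MN}, even if the local
modules are taken in that completion. Let $V=L(1,0)$ be the Virasoro
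vertex operator algebra of central charge $1$, and let $V_e$ be the
lattice algebra $V_{\mathbb{Z}\alpha}$ with
$\langle\alpha,\alpha\rangle=8$. Then $V_e$ is a direct sum of the
$C_1$-cofinite $V$-modules $L(1,k^2)$, $k\in\mathbb{N}$, with
multiplicities. The module $V_{\mathbb{Z}\alpha+\alpha/8}$ lies in
$\cC(V_e)$. It is unitary and its weights lie in
$\frac1{16}+\mathbb{N}$, so over $V$ it is a direct sum of irreducible
Verma modules (see \cite{KR}). It therefore has no nonzero
$C_1$-cofinite $V$-submodule.}
\end{rema}

\begin{rema}
{\rm Strong finite generation is our only hypothesis on $V$. It is
used in Section 3 to reduce to fields of the single weight $H$. We do
not know whether Theorem \ref{trans} holds without it.}
\end{rema}

\renewcommand{\thethm}{A.\arabic{thm}}
\setcounter{thm}{0}

\section*{Appendix}

We recall the result behind (F3). Let $W$ be a module for a vertex
algebra $V$. For $p\in\mathbb{Z}$, let $E_p(W)$ be the span of the
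vectors $v^1_{-1-k_1}\cdots v^t_{-1-k_t}w$ with all $k_i\ge0$ and
$\sum k_i\ge p$. Thus $E_p(W)=W$ for $p\le0$. For $q\ge2$, let
$C_q(W)$ be the span of the vectors $v_{-q}w$.

\begin{thm}[{\cite[Sections 2 and 3]{Li}}]
For all $v\in V$ and $t,p\in\mathbb{Z}$, we have
$v_tE_p(W)\subset E_{p-t-1}(W)$. For each $q\ge2$, we have
$E_p(W)\subset C_q(W)$ when $p$ is sufficiently large.
\end{thm}

Now let $V$ be a vertex operator algebra and $W$ a graded module. By
the first assertion, a word of degree $J$ and field weight $h$ maps
$W$ into $E_{J-h}(W)$. Since the weights of $V$ are bounded below,
$C_q(W)\cap W(d)=0$ for large $q$. The second assertion then gives
(F3).

\end{document}
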